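\documentclass[prd,aps,twocolumn,a4paper]{revtex4}

\usepackage{amsmath,amsfonts,amssymb}

\def\p{\partial}
\def\cS{{\cal S}}
\def\R{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Continuum puncture evolutions with the Z4c and BSSNOK formulations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Moving puncture evolutions with the Z4c and BSSNOK formulations are studied
at the continuum level, with the punctures included in the domain. The data
are Brandt--Br\"ugmann data for any number of black holes with arbitrary
momenta and spins, and the gauge is the standard one, 1+log slicing with the
Gamma-driver shift. We prove that for a short time each formulation has
exactly one regular solution on~$\R^3$, and that the two solutions coincide.
Neither the punctures nor the surface on which strong hyperbolicity fails has
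to be removed. Every puncture remains an asymptotically flat end. For a
precollapsed lapse we show that the lapse lies locally in~$H^s$ exactly
when~$s<9/2$, and that a puncture of bare mass~$m$ and momentum~$P$ is at
first displaced by an explicit multiple of~$(t/m)^8P$. If some hole has
momentum or spin, the solution also fails to be smooth away from the
punctures, although the data are smooth there.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The moving puncture method~\cite{Cam06,Bak06} evolves black hole initial
data~\cite{BraBru97} on all of~$\R^3$, using 1+log slicing~\cite{Bon95} and
the Gamma-driver shift~\cite{Alc03b}. Its two main implementations are the
BSSNOK~\cite{BSSN} and Z4c~\cite{BerHil10} formulations. Hilditch {\it et
al.}~\cite{Hil13} compared them in simulations of compact binaries and found
Z4c the more accurate. That comparison presupposes that both schemes
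approximate one and the same continuum solution. For black holes the
evidence for this was numerical, and the limited regularity of the punctures
was named as a possible reason why fourth order convergence was not seen.
Here we prove that this solution exists and study its regularity.

Strong hyperbolicity in the puncture gauge was analyzed for BSSNOK
in~\cite{BeySar04,GunGar06}, for Z4c in~\cite{CaoHil12}, and recently for
CCZ4~\cite{Ali12} and its extensions in~\cite{Yao26}. Boundary conditions
were treated with frozen coefficients in~\cite{HilRui18}. These results do
not give a solution for puncture data, for two reasons. First, they need the
conformal factor~$\chi$ and the lapse~$\alpha$ to be bounded away from zero.
At a puncture~$\chi$ vanishes, and with it the speed of light, while the
shift speeds stay finite. The puncture therefore cannot be excluded by a
domain of dependence argument. Second, the system is only weakly hyperbolic
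where the lapse and longitudinal shift speeds meet. In the gauge
of~\cite{Hil13} this happens at~$\alpha\chi=2/3$, a value that is attained on
every slice.

The puncture itself has been studied by counting powers of the
radius~\cite{Alc03b} and, for the Schwarzschild spacetime, by a combination
of geometric arguments and numerical
experiments~\cite{Han07,Bro08,GarGunHil08}. Numerical slices approach a
stationary trumpet~\cite{Han07}. Brown~\cite{Bro08} argued that at infinite
resolution the puncture nevertheless stays at spatial infinity, and left open
the case of holes with momentum or spin. We know of no earlier existence or
uniqueness theorem that includes the punctures.

In this paper we prove such a theorem for the data and gauge used in
applications. We exploit the fact, stressed in~\cite{Bro08}, that the
foliation does not depend on the shift, and we treat the gauge conditions as
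equations on a given spacetime, as in~\cite{Alc03a,GarGunHil08,HilRic16}. The
new step is to solve the two conditions in different geometries. The slicing
equation is solved in the physical geometry, where a puncture is infinitely
far away. The Gamma-driver is solved in the conformal geometry, where a
puncture is an ordinary point, in variables for which it is symmetric
hyperbolic and loses no derivative of the metric. The results are local in
time and concern data that satisfy the constraints. We report no simulations.

In section~\ref{sec:z4c} we give the equations and the data. Existence is
proved in section~\ref{sec:exist} and uniqueness in section~\ref{sec:unique}.
Section~\ref{sec:punct} describes the punctures and the singularities that
they emit. We conclude in section~\ref{sec:conc}. Appendix~\ref{app:time}
contains an estimate needed in section~\ref{sec:punct}. Units
are geometric, and~$c$ denotes a gauge speed.

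\section{Equations of motion and initial data}
\label{sec:z4c}

In this section we fix the problem and say what is meant by a solution.

\paragraph*{Evolution equations.} Write~$\p_0=\p_t-\beta^k\p_k$,
$\gamma_{ij}=\chi^{-1}\tilde\gamma_{ij}$, $K=\hat K+2\Theta$,
$\tilde\Gamma_{\rm d}^i=-\p_j\tilde\gamma^{ij}$
and~$2\tilde Z^i=\tilde\Gamma^i-\tilde\Gamma_{\rm d}^i$. In vacuum the Z4c
equations~\cite{Hil13} are
\begin{align}
\p_0\chi&=\tfrac23\chi(\alpha K-\p_k\beta^k),\label{eq:chi}\\
\p_0\tilde\gamma_{ij}&=-2\alpha\tilde A_{ij}
+2\tilde\gamma_{k(i}\p_{j)}\beta^k
-\tfrac23\tilde\gamma_{ij}\p_k\beta^k,\\
\p_0\hat K&=-D^iD_i\alpha+\alpha[\tilde A_{ij}\tilde A^{ij}+\tfrac13K^2]
\nonumber\\&\quad+\alpha\kappa_1(1-\kappa_2)\Theta,\\
\p_0\tilde A_{ij}&=\chi[\alpha\hat R_{ij}-D_iD_j\alpha]^{\rm tf}
+\alpha[K\tilde A_{ij}-2\tilde A^k{}_i\tilde A_{kj}]\nonumber\\
&\quad+2\tilde A_{k(i}\p_{j)}\beta^k-\tfrac23\tilde A_{ij}\p_k\beta^k,\\
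\p_0\tilde\Gamma^i&=2\alpha[\tilde\Gamma^i{}_{jk}\tilde A^{jk}
-\tfrac32\tilde A^{ij}\p_j\ln\chi-2\kappa_1\tilde Z^i]\nonumber\\
&\quad-\tfrac23\alpha\tilde\gamma^{ij}\p_j(2\hat K+\Theta)
-2\tilde A^{ij}\p_j\alpha\nonumber\\
&\quad+\tilde\gamma^{jk}\p_j\p_k\beta^i
+\tfrac13\tilde\gamma^{ij}\p_j\p_k\beta^k\nonumber\\
&\quad-\tilde\Gamma_{\rm d}^j\p_j\beta^i
+\tfrac23\tilde\Gamma_{\rm d}^i\p_j\beta^j,\\
\p_0\Theta&=\tfrac12\alpha[\hat R-\tilde A_{ij}\tilde A^{ij}+\tfrac23K^2]
\nonumber\\&\quad-\alpha\kappa_1(2+\kappa_2)\Theta.
\end{align}
Here~$\hat R_{ij}=R_{ij}+2\tilde\gamma_{k(i}\p_{j)}\tilde Z^k$, with~$R_{ij}$
the Ricci tensor of~$\gamma_{ij}$. We impose~$\det\tilde\gamma=1$
and~$\tilde\gamma^{ij}\tilde A_{ij}=0$. BSSNOK is obtained by
setting~$\Theta=0$ and deleting its equation. Variants that differ by
undifferentiated multiples of~$\tilde Z^i$ are covered too. The gauge is
\begin{align}
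\p_0\alpha=-2\alpha\hat K,\qquad
\p_0\beta^i=c^2\tilde\Gamma^i-\eta\beta^i .\label{eq:gauge}
\end{align}
The constants~$c>0$, $\eta$, $\kappa_1$, $\kappa_2$ are arbitrary. The choice
in~\cite{Hil13} is~$c=1$. The fully advected driver with an auxiliary
field~$B^i$ integrates to~\eqref{eq:gauge} with~$c^2=3/4$.

\paragraph*{Constraints.} Let~$n^\mu$ be the unit normal, and let~$Z_\mu$
have~$-n^\mu Z_\mu=\Theta$ and spatial part~$\tilde\gamma_{ij}\tilde Z^j$. By
its construction from Z4~\cite{Bon03,BerHil10,CaoHil12}, Z4c is the 3+1 form
of
\begin{align}
{}^{(4)}\!R_{\mu\lambda}+2\nabla_{(\mu}Z_{\lambda)}=Y_{\mu\lambda},
\label{eq:Z4}
\end{align}
where~$Y_{\mu\lambda}$ is linear in the undifferentiated~$Z_\mu$, with
coefficients that are smooth functions of the metric and its first
derivatives. In BSSNOK the spatial trace of~\eqref{eq:Z4} is not imposed. The
right-hand side then has an extra term~$\zeta\gamma_{\mu\lambda}/3$,
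where~$\zeta$ is the Hamiltonian constraint plus terms linear in~$Z_i$ and
its spatial derivatives.

\paragraph*{Initial data.} Take finitely many distinct points~$y_A$, with
bare masses~$m_A>0$, momenta~$P_A$ and spins~$S_A$. Put~$r_A=|y-y_A|$,
$\omega_A=(y-y_A)/r_A$ and~$\Sigma=\R^3\setminus\{y_A\}$. The
data~\cite{BraBru97} are
\begin{align*}
\gamma_{ij}=\psi^4\delta_{ij},\quad K_{ij}=\psi^{-2}\bar A_{ij},\quad
\psi=1+\sum_A\frac{m_A}{2r_A}+u,
\end{align*}
where~$\bar A_{ij}$ is the sum over the punctures of the divergence-free
Bowen--York tensors~\cite{BowYor80}
\begin{align*}
\bar A^P_{ij}&=\frac{3}{2r_A^2}\big[2P_{(i}\omega_{j)}
-(\delta_{ij}-\omega_i\omega_j)P\cdot\omega\big],\\
\bar A^S_{ij}&=\frac{6}{r_A^3}\,(S\times\omega)_{(i}\omega_{j)},
\end{align*}
and~$u\ge0$ is the bounded solution
of~$\Delta u=-\frac18\psi^{-7}\bar A_{ij}\bar A^{ij}$ that vanishes at
infinity. Initially~$\Theta=\tilde\Gamma^i=\beta^i=0$ and
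\begin{align*}
\alpha=\alpha_0=\psi^{-\nu},\qquad \nu\in\{0,2\}.
\end{align*}
The case~$\nu=2$ is the precollapsed lapse.

\paragraph*{Weights.} Let~$r>0$ be smooth on~$\Sigma$, equal to~$r_A$
near~$y_A$ and to~$1$ near infinity. Put~$\langle y\rangle=(1+|y|^2)^{1/2}$
and~$\rho=r\langle y\rangle$. A smooth function~$f$ on~$[0,T]\times\Sigma$
belongs to~$\cS^{p,q}$ if
\begin{align*}
|\p_t^k(\rho\,\p_y)^jf|\le C_{jk}\,r^p\langle y\rangle^{-q}
\quad\text{for all }j,k.
\end{align*}
Near a puncture we write simply~$\cS^p$. The part of~$f$ supported
in~$r\sim2^{-j}$ has~$H^s$ norm~$O(2^{-j(p+3/2-s)})$, so
\begin{align}
\cS^{p,2}\subset C^\infty([0,T];H^s(\R^3)),\quad 0\le s<p+\tfrac32 .
\label{eq:embed}
\end{align}
We use the {\it scaled charts}~$y=y_*+\rho(y_*)z$, $|z|<z_0$,
where~$y_*\in\Sigma$ and~$z_0$ is small and fixed. Their physical size is of
order~$\ell=\psi^2\rho$, and~$\ell^{-1}\in\cS^{1,1}$. The source of~$u$ is
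bounded and~$O(|y|^{-4})$, so~$u\in C^1$ and~$u=O(|y|^{-1})$. Interior
elliptic estimates in the scaled charts then give~$u\in\cS^{0,1}$ and,
near~$y_A$,
\begin{align}
\psi=\frac{m_A}{2r}+\psi_A+\cS^1,\qquad \psi_A\ge1\ \text{constant}.
\label{eq:psi}
\end{align}

\paragraph*{Regular solutions.} We call a solution on~$[0,T]\times\R^3$ {\it
regular} if all evolved variables are~$C^1$, $\chi$ and~$\alpha$ are bounded,
\begin{align*}
\tilde\gamma_{ij}-\delta_{ij},\ \beta^i&\in C([0,T];H^4),\\
\p_i\chi,\ \p_i\alpha,\ \hat K,\ \Theta,\ \tilde A_{ij},\ \tilde\Gamma^i
&\in C([0,T];H^3),
\end{align*}
and the equations hold wherever~$\chi>0$. Neither the constraints nor any
boundary condition at the punctures is assumed. The {\it tracks}~$x_A(t)$ are
the integral curves of~$-\beta^i$ that start at~$y_A$.

\paragraph*{Standard results.} We use the following.

(S1) A quasilinear symmetric hyperbolic system with smooth coefficients, and
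with data and given sources in~$H^s(\R^3)$, $s>5/2$, has a unique local
solution in~$C([0,T];H^s)$. The time~$T$ is controlled by the norms for any
one such~$s$, and higher norms stay bounded up to the same time. These
statements localize to domains of dependence~\cite{Kat75,Met08}. They apply
to the vacuum equations in wave coordinates~\cite{HKM77}.

(S2) Globally hyperbolic vacuum developments of the same data, with metrics
locally in~$\bigcap_jC^j_tH^{4-j}$, embed isometrically into one maximal
development. The embeddings have one derivative more than the
metrics~\cite{Chr13}.

(S3) If~$X$ is a diffeomorphism of~$\R^3$ with~$X-{\rm id}\in H^{s+1}$,
$s>3/2$, then so is~$X^{-1}$. Inversion is continuous, and composition
with~$X$ is jointly continuous on~$H^{s'}$
for~$0\le s'\le s+1$~\cite{IKT13}.

\section{Existence of the evolution}
\label{sec:exist}

In this section we construct the solution, first the foliation and then the
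spatial coordinates. The time~$T$ is decreased finitely often without
comment.

\begin{theorem}\label{thm:exist}
For all of the above data and parameters there are~$T>0$ and a regular
solution on~$[0,T]\times\R^3$ of both Z4c and BSSNOK, which satisfies all
constraints. Moreover
\begin{align*}
\tilde\gamma_{ij}-\delta_{ij},\ \beta^i&\in C([0,T];H^s),
&&s<\nu+\tfrac92,\\
\chi,\ \alpha,\ \hat K,\ \tilde A_{ij}&\in C([0,T];H^s_{\rm loc}),
&&s<\tfrac92 .
\end{align*}
\end{theorem}

\subsection{The foliation}

\begin{lemma}\label{lem:slice}
The data have a smooth vacuum
development~$-\alpha^2dt^2+g_{ab}dy^ady^b$ on~$[0,T]\times\Sigma$
with~$\p_t\alpha=-2\alpha K$, $\alpha(0)=\alpha_0$ and
\begin{align}
\ln\frac{\alpha}{\alpha_0},\ K^a{}_b\in\cS^{3,2},\quad
\psi^{-4}g_{ab}-\delta_{ab}\in\cS^{\nu+3,2}.\label{eq:falloff}
\end{align}
If~$\nu=2$, then also~$\p_tK^a{}_b\in\cS^{4,3}$.
\end{lemma}

The proof takes the next three paragraphs. We call a function {\it uniform}
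if it is bounded together with all its derivatives with respect
to~$\rho\,\p_y$ and its other arguments.

\paragraph*{The spacetime.} In the scaled charts the rescaled
data~$\ell(y_*)^{-2}\gamma_{ij}$ and~$\ell(y_*)^{-1}K_{ij}$ are bounded in
every~$C^k$, and the metric is positive, uniformly in~$y_*$. By~(S1) they
have developments of uniform size with uniform bounds. Pass in each of them
to Gaussian coordinates based on the initial slice. These coordinates are
canonical, so by local uniqueness the pieces agree on overlaps. We obtain a
vacuum metric
\begin{align*}
-d\tau^2+h_{ab}(\tau,y)dy^ady^b\quad\text{on }
{\cal G}=\{|\tau|<\tau_0\ell(y)\},
\end{align*}
where~$\psi^{-4}h_{ab}$ is uniformly positive and is a uniform function
of~$(y,\tau/\ell)$. For small~$\tau_0$ the boundary of~$\cal G$ is spacelike
and~$\cal G$ is globally hyperbolic.

\paragraph*{The slicing equation.} We seek the slices as
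graphs~$\tau=\phi(t,y)$. Let subscripts on~$\phi$ denote derivatives and
put~$W=(1-h^{ab}\phi_a\phi_b)^{-1/2}$. The lapse, shift and spatial metric in
the coordinates~$(t,y)$ are
\begin{align*}
\alpha=W\phi_t,\quad N^a=-W^2\phi_th^{ab}\phi_b,\quad
g_{ab}=h_{ab}-\phi_a\phi_b,
\end{align*}
and~$K=-Wg^{ab}\phi_{ab}$ up to first order terms. Multiplied by~$\phi_t$,
the condition~$(\p_t-N^a\p_a)\ln\alpha=-2K$ reads
\begin{align}
\phi_{tt}-2N^a\phi_{ta}-(2\alpha g^{ab}-N^aN^b)\phi_{ab}
=\frac{\phi_t}{\ell}f,\label{eq:graph}
\end{align}
where~$f$ is a uniform function
of~$(y,\phi/\ell,\phi_t,\psi^{-2}\phi_a)$ as long as~$\phi_t$ and~$W$ are
bounded. This equation degenerates at the punctures. To compensate, put
\begin{align*}
\phi=\alpha_0\sigma,\quad \epsilon=\alpha_0^{1/2}/\ell,\quad
\pi=\p_t\sigma,\quad Q_a=\epsilon\rho\,\p_a\sigma .
\end{align*}
The functions~$\epsilon$, $\rho\,\p_a\ln\epsilon$
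and~$\rho\,\p_a\ln\alpha_0$ are uniform, and
\begin{align*}
\psi^{-2}\phi_a=\alpha_0^{1/2}
\big(Q_a+\epsilon\sigma\rho\,\p_a\ln\alpha_0\big).
\end{align*}
Since~$(\epsilon\rho)^2=\alpha_0\psi^{-4}$, we
have~$N^a=\epsilon\rho\hat N^a$
and~$2\alpha g^{ab}-N^aN^b=(\epsilon\rho)^2B^{ab}$, with~$\hat N^a$
and~$B^{ab}$ uniform functions of~$(y,\sigma,\pi,Q)$ near the initial
values~$(\sigma,\pi,Q)=(0,1,0)$. At those values~$B^{ab}=2\delta^{ab}$.
Dividing~\eqref{eq:graph} by~$\alpha_0$ gives
\begin{align}
\p_t\sigma&=\pi,\nonumber\\
\p_t\pi&=\epsilon\rho\big(2\hat N^a\p_a\pi+B^{ab}\p_aQ_b\big)+\hat f,
\label{eq:slicesys}\\
B^{ab}\p_tQ_b&=\epsilon\rho\,B^{ab}\p_b\pi,\nonumber
\end{align}
with~$\hat f$ uniform. This system is symmetric hyperbolic, and its
coefficients are bounded in the scaled charts independently of~$y_*$. By~(S1)
it has solutions in the charts on a common time interval. These patch
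together because the speeds in the charts are bounded. The
relation~$Q_a=\epsilon\rho\,\p_a\sigma$ is preserved. Thus~\eqref{eq:graph}
has a solution with~$\sigma\in\cS^{0,0}$, $\frac12\le\pi\le2$, $W\le2$
and~$|\phi|\le\tau_0\ell/2$.

As~$N^a/\rho\in\cS^{1,1}$, the flow of~$\p_t-N^a\p_a$ is complete and has
bounded derivatives in the scaled charts. We use it to make~$y$ constant
along the normals. Then the shift vanishes, $\psi^{-4}g_{ab}$ is uniformly
positive, and
\begin{align*}
\ln(\alpha/\alpha_0),\ \psi^{-4}g_{ab}\in\cS^{0,0},\qquad
K^a{}_b\in\cS^{1,1}.
\end{align*}

\paragraph*{Fall-off.} We improve these bounds by integrating
\begin{align*}
\p_tg_{ab}&=-2\alpha g_{ac}K^c{}_b,\qquad \p_t\ln\alpha=-2K,\\
\p_tK^a{}_b&=\alpha(R^a{}_b+KK^a{}_b)-D^aD_b\alpha
\end{align*}
in time. The first line puts~$\psi^{-4}g_{ab}-\delta_{ab}$
and~$\ln(\alpha/\alpha_0)$ in~$\cS^{1,1}$. So~$g$ is a
relative~$\cS^{1,1}$ perturbation of a flat metric in each end,
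namely~$(m_A/2r)^4\delta$ near~$y_A$ and~$\delta$ near infinity.
Hence~$R^a{}_b\in\cS^{3,3}$. The operator~$D^aD_b$ maps~$\cS^{p,q}$
to~$\cS^{p+2,q+2}$ and annihilates constants. Therefore~$D^aD_b\alpha$ lies
in~$\cS^{3,3}$ for~$\nu=0$ and in~$\cS^{4,3}$ for~$\nu=2$.
Since~$K^a{}_b(0)=\psi^{-6}\bar A_{ab}\in\cS^{3,2}$, the second line
gives~$K^a{}_b\in\cS^{2,2}$. Inserting this again
gives~$\p_tK^a{}_b\in\cS^{3,3}$, or~$\cS^{4,3}$ for~$\nu=2$, and
so~$K^a{}_b\in\cS^{3,2}$. The first line now yields~\eqref{eq:falloff}. This
proves Lemma~\ref{lem:slice}.

\subsection{The spatial coordinates}

Put~$\tilde g^{ab}=(\det g)^{1/3}g^{ab}$. By~\eqref{eq:embed}
and~\eqref{eq:falloff} this conformal metric extends over the punctures, with
\begin{align}
\tilde g-\delta\in C^\infty([0,T];H^s(\R^3)),\quad s<\nu+\tfrac92 .
\label{eq:greg}
\end{align}

\paragraph*{The Gamma-driver as an equation for a map.} Let~$x=X(t,y)$ be new
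coordinates with~$X(0,y)=y$. Write~$F^i_a=\p_aX^i$, $J=\det F$
and~$V=\p_tX$. At the point~$x=X(t,y)$ the new fields are
\begin{align}
\beta^i&=-V^i,&\tilde\gamma^{ij}&=J^{-2/3}\tilde g^{ab}F^i_aF^j_b,\nonumber\\
\chi&=\frac{J^{2/3}}{(\det g)^{1/3}},&
\tilde A^i{}_j&=F^i_a(K^a{}_b)^{\rm tf}(F^{-1})^b_j,\label{eq:fields}
\end{align}
while~$\alpha$ and~$K$ transform as scalars, and~$\p_0$ becomes~$\p_t$ at
fixed~$y$. The Piola identity~$\p_jv^j=J^{-1}\p_a(J(F^{-1})^a_jv^j)$ shows
that the shift condition~\eqref{eq:gauge},
with~$\tilde\Gamma^i=-\p_j\tilde\gamma^{ij}$, is equivalent to
\begin{align}
J(\p_tV^i+\eta V^i)=c^2\p_a\Pi^{ai},\quad
\Pi^{ai}=J^{1/3}\tilde g^{ab}F^i_b .\label{eq:map}
\end{align}
Neither~$\chi$ nor~$\alpha$ appears in this equation.

\paragraph*{Symmetric hyperbolicity.} Since~$\det\Pi=J^2$, the matrix~$F$ is
a smooth function of~$(\Pi,\tilde g)$. We take~$(\Pi,V)$ as unknowns, which
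avoids spatial derivatives of~$\tilde g$. Differentiating~$\Pi$ and
using~$\p_tF^i_a=\p_aV^i$ gives
\begin{align}
\tilde\gamma_{ki}\p_t\Pi^{ai}&=M^{ab}_{kj}\p_bV^j
+J^{1/3}\tilde\gamma_{ki}F^i_b\,\p_t\tilde g^{ab},\label{eq:Pi}\\
M^{ab}_{kj}&=J^{1/3}\tilde g^{ab}\tilde\gamma_{kj}
+\tfrac13J(F^{-1})^a_k(F^{-1})^b_j .\nonumber
\end{align}
The~$9\times9$ matrix~$M$ is symmetric and positive definite.
Multiply~\eqref{eq:Pi} by~$\tilde\gamma M^{-1}$ and~\eqref{eq:map}
by~$c^{-2}\tilde\gamma$. The time derivatives then have the positive
coefficients~$\tilde\gamma M^{-1}\tilde\gamma$ and~$c^{-2}J\tilde\gamma$. The
spatial terms are~$\tilde\gamma_{kj}\p_aV^j$
and~$\tilde\gamma_{kj}\p_a\Pi^{aj}$. The system is thus symmetric hyperbolic,
and remains so if~$\tilde g$ is adjoined as an unknown whose time derivative
is a given source.

By~\eqref{eq:greg} and~(S1) the data~$(\Pi,V)=(\delta,0)$ have a solution
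with
\begin{align}
F-\delta,\ V\in\textstyle\bigcap_{j\le s}C^j([0,T];H^{s-j}),
\quad s<\nu+\tfrac92 .\label{eq:Freg}
\end{align}
Equation~\eqref{eq:Pi} is equivalent to~$\p_tF=\p V$,
so~$X=y+\int_0^tV\,dt$ has gradient~$F$ and solves~\eqref{eq:map}. We
arrange~$|F-\delta|\le\frac12$. Then~$X(t,\cdot)$ is a diffeomorphism
of~$\R^3$ with~$X-y\in C([0,T];H^{s+1})$.

\paragraph*{Proof of Theorem~\ref{thm:exist}.} Define the fields
by~\eqref{eq:fields}, with~$\Theta=0$
and~$\tilde\Gamma^i=\tilde\Gamma^i_{\rm d}$. Off the tracks they describe the
spacetime of Lemma~\ref{lem:slice} in~$C^3$ coordinates and
obey~\eqref{eq:gauge}. So they solve both formulations there.
By~\eqref{eq:psi}, each of~$\psi^{-4}$ and~$\alpha_0$ is near~$y_A$ a
polynomial plus an element of~$\cS^3$, and its gradient is of
class~$\cS^{0,2}$ near infinity. The stated regularity now follows
from~\eqref{eq:embed}, \eqref{eq:falloff}, \eqref{eq:Freg} and~(S3).
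The same estimates, with~$c^2\tilde\Gamma=-\p_tV-\eta V$, show that all
variables are~$C^1$. \hfill$\square$

\section{Agreement of the formulations}
\label{sec:unique}

Here we show that the free evolution systems have no other solution. In
particular no constraint violation can enter through a puncture.

\begin{theorem}\label{thm:unique}
Every regular solution of Z4c or BSSNOK with the above data coincides with
that of Theorem~\ref{thm:exist} on their common time interval.
\end{theorem}

\paragraph*{The tracks.} Mark the second solution by a prime, and
let~$X'(t,y)$ be the flow of~$-\beta'$. Along the flow, \eqref{eq:chi} and
the lapse condition are linear ordinary differential equations with bounded
coefficients. Hence~$\chi'$ vanishes exactly on the tracks, and
\begin{align}
\chi'\circ X'\asymp\psi^{-4},\qquad \alpha'\circ X'\asymp\alpha_0,
\label{eq:comp}
\end{align}
where~$\asymp$ means equality up to bounded factors. The speed of light in
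the coordinates~$y$ is then~$O(\rho)$, so no causal curve reaches a track or
infinity in finite time. The complement of the tracks is therefore globally
hyperbolic. By the equations its metric is locally
in~$\bigcap_jC^j_tH^{4-j}$, and so is~$C^2$.

\paragraph*{Constraint propagation.} Initially~$Z_\mu=\p_tZ_\mu=0$
and~$\zeta=0$, because the data satisfy the constraints. Let~$\simeq$ denote
equality up to terms linear in~$Z$, $\nabla Z$ and~$\zeta$ with continuous
coefficients. For Z4c the contracted Bianchi identity applied
to~\eqref{eq:Z4} gives~$\Box Z_\lambda\simeq0$, as in~\cite{Bon03}. For
BSSNOK it gives
\begin{align*}
\Box Z_\lambda\simeq-\tfrac16\nabla_\lambda\zeta
+\tfrac13n_\lambda n^\mu\nabla_\mu\zeta .
\end{align*}
In that case~$n^\lambda Z_\lambda=0$, so~$n^\lambda\Box Z_\lambda\simeq0$.
Thus~$n^\mu\nabla_\mu\zeta\simeq0$ and~$\Box Z_i\simeq-\frac16D_i\zeta$. This
is a symmetric hyperbolic system for~$Z_i$, $\zeta$, $n^\mu\nabla_\mu Z_i$
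and~$D_jZ_i+\frac16\gamma_{ij}\zeta$, with speeds zero and that of light
(compare~\cite{GunGar04}). In both cases the energy estimate in compact past
light cones shows that the constraints vanish. The primed spacetime is
vacuum.

\paragraph*{The foliation.} By~(S2) we may regard~$\cal G$ and the primed
spacetime as subsets of one development, with~$C^3$ embeddings. Let~$t_0$ be
the largest time up to which the two foliations agree, and suppose that it is
not the final time. At~$t_0$ the slices and lapses coincide.

Along the primed normal curves~$\nabla_{\p_t}n'=D\alpha'$. Both~$\alpha'$
and~$|D\alpha'|_{\gamma'}$ are bounded. So~$\tau/\ell$ and the Lorentz factor
between~$n'$ and~$\p_\tau$ change at a uniformly bounded rate, as does the
position in the scaled charts. For a short time after~$t_0$ the primed slices
thus stay in~$\cal G$. Their projections to~$\Sigma$ are proper local
diffeomorphisms, hence diffeomorphisms because~$\Sigma$ is simply connected.
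The slices are therefore graphs of a~$C^3$ solution~$\phi'$
of~\eqref{eq:graph}, with the same Cauchy data as~$\phi$ at~$t_0$.

The difference of the two solutions of~\eqref{eq:slicesys} obeys a linear
homogeneous system. Its principal part is that of the unprimed solution, and
its other coefficients are locally bounded. The energy estimate in compact
cones gives~$\phi'=\phi$ beyond~$t_0$, a contradiction. So the foliations
agree, and~$\alpha$ and~$g_{ab}$ agree as functions of~$(t,y)$.

\paragraph*{The coordinates.} Now~$X'$ solves~\eqref{eq:map} with the
same~$\tilde g$, off the punctures and by continuity everywhere. It
has~$\Pi'-\delta,\,V'\in C_tH^3$, so~$X'=X$ by~(S1). This proves
Theorem~\ref{thm:unique}. \hfill$\square$

\section{Behavior of the punctures}
\label{sec:punct}

In this section we describe the solution first on the tracks and then away
from them.

\subsection{On the tracks}

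\begin{theorem}\label{thm:tracks}
Let~$d$ be the distance of~$x$ from~$x_A(t)$ in the constant
metric~$\tilde\gamma_{ij}(t,x_A(t))$, and let~$J_A=J(t,y_A)$.

(i) The tracks are disjoint, each is an asymptotically flat end of every
slice, and
\begin{align*}
\chi&=J_A^{-2/3}(2d/m_A)^4\,[1+O(d)],\\
\alpha&=J_A^{-\nu/3}(2d/m_A)^\nu\,[1+O(d)] .
\end{align*}

(ii) If~$\nu=2$, then~$\alpha(t,\cdot)$ is not in~$H^{9/2}$ near~$x_A(t)$ for
any~$t\in[0,T]$.

(iii) If~$\nu=2$, then as~$t\to0$
\begin{align}
x_A(t)-y_A&=\frac{8c^7}{105}\Big(3+\frac{16}{\sqrt3}\Big)
\Big(\frac{2t}{m_A}\Big)^8P_A\nonumber\\
&\quad+O(t^9).\label{eq:track}
\end{align}
\end{theorem}

\paragraph*{Geometry and regularity.} The tracks are~$x_A(t)=X(t,y_A)$,
and~$X$ is injective. Asymptotic flatness is contained
in~\eqref{eq:falloff}. Since~$\tilde g=\delta$ at~$y_A$,
equation~\eqref{eq:fields} gives~$d=J_A^{1/3}r\,[1+O(r)]$, and~(i) follows.
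For~$\nu=2$, \eqref{eq:psi} and~\eqref{eq:falloff} give
\begin{align*}
\alpha\circ X=\frac{4r^2}{m_A^2}-\frac{16\psi_Ar^3}{m_A^3}+\cS^4 .
\end{align*}
The first and last terms are locally in~$H^5$. The Fourier transform of~$r^3$
is a nonzero multiple of~$|\xi|^{-6}$ away from the origin, so~$r^3$ is not
locally in~$H^{9/2}$. With~(S3) this proves~(ii).

\paragraph*{The source of the shift.} From now on~$\nu=2$. We put~$y_A=0$ and
drop the label on~$m$, $P$ and~$S$.
Since~$\p_t\tilde g^{ab}=2\alpha(K^a{}_c)^{\rm tf}\tilde g^{cb}$,
Lemma~\ref{lem:slice} gives~$\p_t^2\tilde g\in\cS^6$.
Expanding~$\p_t\tilde g(0)=2\psi^{-8}\bar A$ by~\eqref{eq:psi}, we find
\begin{align}
\tilde g^{ab}&=\delta^{ab}+t\,(e_5^{ab}+e_6^{ab}+\cS^7)+t^2\cS^6,
\label{eq:expand}\\
e_5&=2(2r/m)^8\bar A^S,\nonumber\\
e_6&=2(2r/m)^8\bar A^P-16\psi_A(r/m)\,e_5 .\nonumber
\end{align}
Each~$e_p$ is homogeneous of degree~$p$. The divergences of~$e_5$ and of the
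first term of~$e_6$ are
\begin{align}
f_S&=48(2/m)^8\,r^3\,S\times y,\nonumber\\
f_P&=24(2/m)^8\,[r^5P+r^3(P\cdot y)y].\label{eq:sources}
\end{align}
The linearization of~\eqref{eq:map} in~$w=X-y$ and~$\tilde g-\delta$ is
\begin{align*}
\p_t^2w+\eta\,\p_tw-Lw=c^2\,{\rm div}\,\tilde g,\quad
L=c^2(\Delta+\tfrac13\nabla{\rm div}).
\end{align*}

\paragraph*{Initial motion.} The rescaled
map~$w^\lambda(t,z)=\lambda^{-1}w(\lambda t,\lambda z)$ obeys~\eqref{eq:map}
with~$\eta$ replaced by~$\lambda\eta$ and with the metric
\begin{align*}
\delta+\lambda^6te_5+\lambda^7te_6+O(\lambda^8).
\end{align*}
The error is measured in~$C^1_tH^4$ on a fixed backward cone that
contains~$(t,z)=(1,0)$ in its interior. The local energy estimate
for~\eqref{eq:map} and~\eqref{eq:Pi} shows that the first derivatives
of~$w^\lambda$ are~$O(\lambda^6)$ in~$H^4$. The nonlinear terms are
then~$O(\lambda^{12})$ in~$H^3$. The linear energy estimate and Sobolev
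embedding give
\begin{align*}
w^\lambda(1,0)=\lambda^6v_6(1,0)+\lambda^7v_7(1,0)+O(\lambda^8),
\end{align*}
where~$v_6$ and~$v_7$ have zero data and
\begin{align*}
(\p_t^2-L)v_6&=c^2t\,{\rm div}\,e_5,\\
(\p_t^2-L)v_7&=c^2t\,{\rm div}\,e_6-\eta\,\p_tv_6 .
\end{align*}
Every source that involves the spin is odd in~$z$, and contributes nothing
at~$z=0$. Only~$c^2tf_P$ remains. The bracket in~\eqref{eq:sources} equals
\begin{align*}
\tfrac3{10}\nabla(r^5P\cdot y)
+\tfrac7{10}\big[r^5P-\tfrac57r^3(P\cdot y)y\big].
\end{align*}
The first part is a gradient and propagates with speed~$2c/\sqrt3$. The
second is divergence-free and propagates with speed~$c$. Their spherical
means are~$\frac45r^5P$ and~$\frac8{15}r^5P$. Kirchhoff's formula
and~$\int_0^1s(1-s)^6ds=1/56$ give
\begin{align*}
v_7(1,0)=\frac{24c^2}{56}\Big(\frac2m\Big)^8
\Big[\frac45\Big(\frac{2c}{\sqrt3}\Big)^5+\frac8{15}c^5\Big]P .
\end{align*}
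Since~$x_A(\lambda)=\lambda w^\lambda(1,0)$, this is~\eqref{eq:track}.
\hfill$\square$

\subsection{Away from the tracks}

Off the punctures the data are smooth, and so is the spacetime. The
coordinates, however, are not.

\begin{theorem}\label{thm:front}
There is a constant~$C$ such that the solution is smooth outside the
cones~$|x-y_A|\le Ct$. If~$\nu=2$ and some hole has nonzero momentum or spin,
then there is no open time interval~$I\subset(0,T)$ on which~$\chi$,
$\tilde\gamma_{ij}$ and~$\beta^i$ are all~$C^\infty$ off the tracks.
\end{theorem}

\paragraph*{Reduction to the initial slice.} The speeds of~\eqref{eq:map} are
bounded, and~$\tilde g$ is smooth off the punctures. The local form of~(S1)
gives the first statement. It also shows that all derivatives of~$X-y$ are
square integrable near infinity.

Suppose that such an interval~$I$ exists. For~$t\in I$ the map~$X(t,\cdot)$
is an isometry between smooth metrics off the punctures, and so is smooth
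there. As~$X$ is the flow of~$-\beta$, it is smooth on~$I\times\Sigma$. In
Appendix~\ref{app:time} we prove that this forces
\begin{align}
\p_t^9X(0,\cdot)\in H^1(\R^3).\label{eq:nine}
\end{align}

\paragraph*{The Taylor coefficients.} Choose a hole with~$(P,S)\ne0$.
If~$S\ne0$ put~$p=5$ and~$f=f_S$. Otherwise put~$p=6$ and~$f=f_P$. Off the
puncture the coefficients~$a_j=\p_t^j(X-y)|_{t=0}$ follow recursively
from~\eqref{eq:map} and~\eqref{eq:expand}. We have~$a_0=a_1=a_2=0$
and~$a_3=c^2f+\cS^p$. By induction, $a_j\in\cS^{p+2-j}$ and
\begin{align*}
a_{j+2}-La_j\in\cS^{p+1-j},\qquad j\ge2 .
\end{align*}
Indeed the damping term lies in~$\cS^{p+1-j}$, the linear
source~${\rm div}\,\p_t^j\tilde g$ lies in~$\cS^5\subset\cS^{p+1-j}$, and the
nonlinear terms lie in~$\cS^{2p+1-j}$. Therefore
\begin{align*}
a_9=c^2L^3f+\cS^{p-6}.
\end{align*}
For a constant vector~$v$ we
have~$\Delta(r^kv\cdot y)=k(k+3)r^{k-2}v\cdot y$,
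so~$\Delta^3(r^3v\cdot y)=-144\,r^{-3}v\cdot y$. Now~$f_S$ is divergence-free
with components of the form~$r^3v\cdot y$, and~${\rm div}f_P$ is a nonzero
multiple of~$r^3P\cdot y$. In both cases~$L^3f\ne0$. It is homogeneous of
degree~$p-7\le-1$, so~$\nabla a_9$ is not square integrable near the
puncture. This contradicts~\eqref{eq:nine} and proves
Theorem~\ref{thm:front}. \hfill$\square$

\section{Conclusions}
\label{sec:conc}

We have shown that the black hole evolutions compared in~\cite{Hil13}
correspond, for a short time, to one well defined continuum solution. It
exists through the punctures and through the weakly hyperbolic surface. It is
the same for Z4c and BSSNOK and does not depend on the damping parameters.
Without any symmetry assumption the punctures stay asymptotically flat ends,
which extends the picture of~\cite{Bro08} to holes with momentum and spin.
By~\eqref{eq:comp} the behavior~$\chi\asymp d^4$ persists for as long as the
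solution is regular, so no exact trumpet forms in that time.

The solution has limited regularity. With a precollapsed lapse the
exponent~$9/2$ is sharp. For boosted or spinning holes the Gamma-driver
moreover carries the lack of smoothness away from the punctures, from which
no light or lapse signal can emerge. The smoothness assumed in the usual
truncation error analysis thus does not hold everywhere, even off the tracks.
Equation~\eqref{eq:track} provides an exact early-time test for codes.

Several questions remain. We have not treated constraint violating data,
outer boundaries or late times, and we have not proved convergence of any
difference scheme. In particular our theorems neither rank the truncation
errors of the two formulations nor show that the singularities found here
cause the reduced convergence order observed in~\cite{Hil13}.

\appendix

\section{Regularity in time}
\label{app:time}

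Here we prove~\eqref{eq:nine}, assuming that~$\nu=2$ and that~$X$ is smooth
on~$I\times\Sigma$. We shrink~$I$ to a compact interval. The idea is that
waves of the shift cannot stay on a track, so that regularity around a track
implies regularity on it. This is quantified with a multiplier of Morawetz
type~\cite{Mor61}. Norms are those of~$L^2(\R^3)$, and~$\p$ is the spatial
gradient.

\paragraph*{The induction.} Put~$w_j=\p_t^j(X-y)$ and~$D=(\p_t,\p)$, and
consider the statement
\begin{align*}
({\rm I}_k)\quad w_j\in L^\infty([0,T];H^{\min(k+1-j,4)}),\ \ 0\le j\le k+1 .
\end{align*}
By~\eqref{eq:Freg}, $({\rm I}_6)$ holds. We show that~$({\rm I}_k)$
implies~$({\rm I}_{k+1})$ for~$k\ge6$. Under~$({\rm I}_9)$ the field~$w_9$ is
bounded in~$H^1$ and continuous in~$L^2$, which gives~\eqref{eq:nine}.

Write~\eqref{eq:map} as~${\cal L}X=q(DX,\tilde g,\p\tilde g)$, where
\begin{align*}
{\cal L}=\p_t^2-{\cal A}^{ab}\p_a\p_b,\qquad
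{\cal A}=c^2J^{-1}\tilde\gamma^{-1}M .
\end{align*}
Taking~$j$ time derivatives gives
\begin{align}
{\cal L}w_j=j(\p_t{\cal A})\p^2w_{j-1}+E_1Dw_j+G_j .\label{eq:wj}
\end{align}
The coefficients~$\cal A$, $\p_t\cal A$ and~$E_1$ are constants plus bounded
functions of~$t$ with values in~$H^4$. The remainder~$G_j$ is a sum of
products of factors~$Dw_i$, $i\le j-1$, at most one factor~$\p^2w_l$,
$l\le j-2$, and coefficients controlled by~\eqref{eq:greg}. The indices in a
product add up to at most~$j$.

Assume~$({\rm I}_k)$. Every factor in~$G_k$ is in~$H^2$, except
possibly~$Dw_{k-1}$ and~$\p^2w_{k-2}$, which are in~$H^1$. No product
contains two of these, since~$2k-3>k$. Hence~$G_k\in L^\infty H^1$. In the
same way~\eqref{eq:wj} with~$j=k-1$ gives
\begin{align}
{\cal A}\p^2w_{k-1}-\p_tw_k\in L^\infty H^1 .\label{eq:ell}
\end{align}

\paragraph*{Regularization.} For~$0<\theta\le1$ let~$\Lambda$ be the Fourier
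multiplier with
symbol~$\lambda(\xi)=\langle\xi\rangle/(1+\theta^2|\xi|^2)$. Implicit
constants below do not depend on~$\theta$. We have
\begin{align*}
\lambda(\xi)&\lesssim\langle\xi-\xi'\rangle\lambda(\xi'),\\
|\lambda(\xi)-\lambda(\xi')|\,|\xi'|&\lesssim
\langle\xi-\xi'\rangle^2\lambda(\xi').
\end{align*}
If~$f\in H^4$ then~$\langle\xi\rangle^2\hat f\in L^1$, so Young's inequality
gives
\begin{align*}
\|\Lambda(fv)\|+\|[\Lambda,f]\p v\|\lesssim\|f\|_{H^4}\|\Lambda v\| .
\end{align*}
Put~$v=\Lambda w_k$ and~$E(t)=\|Dv\|^2$. For each~$\theta$, $v$ is bounded
in~$H^2$ and~$\p_tv$ in~$H^1$, while~$\|v\|\lesssim1$. Apply~$\Lambda$
to~\eqref{eq:ell}. As~$M$ is positive definite, the elliptic estimate gives
\begin{align*}
\|\p^2\Lambda w_{k-1}\|\lesssim E^{1/2}+1 .
\end{align*}
Applying~$\Lambda$ to~\eqref{eq:wj} with~$j=k$ then
yields~$\|{\cal L}v\|\lesssim E^{1/2}+1$. The energy estimate
for~$J\tilde\gamma{\cal L}$, used in both time directions, shows that
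\begin{align}
E_*:=\sup_{[0,T]}E\lesssim1+\int_IE\,dt .\label{eq:energy}
\end{align}

\paragraph*{The multiplier.} Let~$\vartheta$ be a cutoff equal to~$1$
for~$r_A<\delta$ and supported in~$r_A<2\delta$.
Multiply~$J\tilde\gamma{\cal L}v$ by~$\vartheta\,[(y-y_A)\cdot\p v+v]$ and
integrate by parts over~$I\times\R^3$. The terms~$(y-y_A)\cdot\p v$ and~$v$
produce the kinetic density with weights~$\frac32$ and~$-1$, and the
potential density with weights~$-\frac12$ and~$1$. The main term is therefore
\begin{align*}
\frac12\iint\vartheta\,\big(J\tilde\gamma_{ij}\p_tv^i\p_tv^j
+c^2M^{ab}_{ij}\p_av^i\p_bv^j\big).
\end{align*}
The terms at the ends of~$I$, those with a derivative on a coefficient, and
the term~${\cal L}v$ itself are
together~$\lesssim\delta E_*+E_*^{1/2}+1$, uniformly in~$\delta$.

All other terms, and the energy outside the balls~$r_A<\delta$, involve~$v$
and~$Dv$ only away from the punctures. There~$w_k$ is smooth by assumption,
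with square integrable derivatives at infinity. The operators~$\Lambda$ form
a bounded family of order one, and so are pseudolocal uniformly in~$\theta$.
These terms are thus bounded by a constant~$C_\delta$. Summing over the
punctures,
\begin{align*}
\int_IE\,dt\le C\big(\delta E_*+E_*^{1/2}\big)+C_\delta .
\end{align*}
For small~$\delta$, this and~\eqref{eq:energy} bound~$E_*$ independently
of~$\theta$. Letting~$\theta\to0$, we find that~$w_{k+1}$, $w_k$
and~$w_{k-1}$ are bounded in~$H^1$, $H^2$ and~$H^3$, respectively.
Equation~\eqref{eq:wj} with~$j=k$ gives~$w_{k+2}\in L^\infty L^2$.
With~$j=k-2$ it gives~${\cal A}\p^2w_{k-2}\in L^\infty H^2$,
so~$w_{k-2}\in L^\infty H^4$. This is~$({\rm I}_{k+1})$. \hfill$\square$

\end{document}
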